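# When does PageRank follow the in-degree power law?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The power-law hypothesis says that PageRank and in-degree have the same tail exponent. We prove that PageRank has the same tails as its conditional expectation in two general settings: random digraphs whose vertices choose their out-links conditionally independently, and branching local limits. The constants do not depend on the graph, and cycles and clustering are allowed in the first setting. For branching limits this gives a formula for the PageRank exponent and a sharp threshold in the damping factor. We prove the hypothesis for the Bollobás–Borgs–Chayes–Riordan model of the Web and for directed geometric scale-free graphs. We also determine exactly when it holds for general continuous-time branching processes, answering a question of Garavaglia, van der Hofstad and Litvak.

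## 1. Introduction

In a directed multigraph with finite degrees, let $d_u$ be the out-degree of $u$. Put $Q_{uv}=\#\{\text{edges }u\to v\}/d_u$, with a zero row if $d_u=0$. PageRank with damping factor $c\in(0,1)$ is
$$R_v=(1-c)\sum_{k\ge0}c^kZ_k(v),\qquad Z_k(v)=\sum_u(Q^k)_{uv}.$$
It satisfies $R_v=1-c+c\sum_uR_uQ_{uv}$.

Write $R$ and $Z_k$ for the values at the root $o$, and $D$ for its in-degree. In a finite graph the root is uniform. The tail exponent of $X\ge0$ is $\kappa(X)=\sup\{p:EX^p<\infty\}$. The **power-law hypothesis**, first observed on the Web [PRU], is the statement $\kappa(R)=\kappa(D)$.

Garavaglia, van der Hofstad and Litvak [GHL] showed that PageRank converges under local weak convergence. They asked for general structures in which the hypothesis holds, and left open the case of continuous-time branching processes.

### Previous results

For directed graphs, the known results mostly concern particular models.

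- The hypothesis holds for Galton–Watson recursions [VL, JO], directed configuration models [CLO, O, CCPQ] and rank-one inhomogeneous digraphs [LO, O], often with exact constants.
- It fails for directed affine preferential attachment [BO]. Exponents for related growth models are found in [ABBP, BBH]. The paper [BO] conjectures exponent $1/c$ for uniform attachment. It leaves models with cycles, such as the Web model of [BBCR], to future work.
- In undirected graphs, PageRank is at most the degree [HHL]. That paper also treats digraphs with bounded ratios of in- to out-degree. Matching lower bounds for several undirected models are in [HHL, BHHL].

Replacing PageRank by an average is a familiar mean-field heuristic [FBFM]. Our main theorem shows when this replacement preserves the tail.

### The first-moment principle

We work in either of two settings.

**(I) Independent rows.** The graph is finite. Given a σ-field $\mathcal F_0$ that determines the vertex set, the rows of $Q$ are independent. Put $\mathcal F=\mathcal F_0\vee\sigma(o)$.

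**(II) Branching limits.** Given a σ-field $\mathcal F$, the contributions $Y_i=cQ_{io}R_i$ of the root's in-neighbours either are independent, with an $\mathcal F$-measurable number of terms, or form a Poisson process. In addition,
$$EZ_k\le1\quad(k\ge0),\qquad E\sum_iQ_{io}R_i1_{\{R_i>t\}}\le E[R;R>t]\quad(t>0).\tag{1}$$
Every local weak limit satisfies (1); see §2.2.

**Theorem 1.** *In setting (I) or (II), let $S=E[R\mid\mathcal F]$. For all $t>0$,*
$$E[R;\,R>t]\le\frac2{1-c}\,E\Big[S;\ R>\frac{(1-c)^2}4\,t\Big].\tag{2}$$
*Consequently:*

*(a) $\|S\|_p\le\|R\|_p\le C(c,p)\|S\|_p$ for $1\le p<\infty$. In particular, $\kappa(R)=\kappa(S)$.*

*(b) If $h$ is regularly varying with index less than $-1$, then $P(R>t)=O(h(t))$ if and only if $P(S>t)=O(h(t))$. The same equivalence holds for $\asymp h(t)$.*

There is no assumption on degrees, sparsity or mixing. Some independence is necessary: randomly relabelling any finite graph makes every $ER_v\le1$.

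**Theorem 2 (criterion).** *Suppose (II) holds for every $c$ with the same $\mathcal F$. Put $s_k=E[Z_k\mid\mathcal F]$ and $\rho(p)=\limsup_k\|s_k\|_p^{1/k}$, with $\rho(p)=\infty$ if some $s_k\notin L^p$. Then*
$$\kappa(R)=\sup\{p\ge1:c\rho(p)<1\}.$$
*Suppose also that $\kappa:=\kappa(D)>1$ and $\kappa(Z_1)=\kappa$; the latter is automatic for bounded out-degrees. Then the power-law hypothesis holds if and only if*
$$c\le c_*:=1\big/\sup_{1\le p<\kappa}\rho(p).$$

For example, consider the branching limit of an inhomogeneous random digraph [CO] with an arbitrary kernel $K\in L^1(\nu\otimes\nu)$. The root's type has law $\nu$. The in-neighbours of a type-$y$ vertex form a Poisson process of intensity $K(x,y)\nu(dx)$. A non-root vertex of type $x$ has out-degree $1+\mathrm{Poi}(\bar d(x))$, where $\bar d(x)=\int K(x,y)\nu(dy)$. Conditioning on the root's type gives $s_k=M^k1$, where
$$Mf(y)=\int f(x)\,\frac{1-e^{-\bar d(x)}}{\bar d(x)}\,K(x,y)\,\nu(dx).$$
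Condition (1) holds because $\int Mf\,d\nu\le\int f\,d\nu$ for $f\ge0$. Thus one explicit linear operator determines the exponent, for every kernel.

### The Web graph

The model of [BBCR] has parameters $\alpha,\beta,\gamma,\delta_{\rm in},\delta_{\rm out}\ge0$ with $\alpha+\beta+\gamma=1$. At step 1 there is one vertex with a loop. Each later step adds one edge:

- with probability $\alpha$, from a new vertex to an existing one;
- with probability $\beta$, between existing vertices;
- with probability $\gamma$, from an existing vertex to a new one.

Existing sources and targets are chosen independently, proportionally to out-degree $+\,\delta_{\rm out}$ and in-degree $+\,\delta_{\rm in}$ respectively. Assume $\alpha>0$ and $\delta_{\rm in}+\gamma>0$. By [BBCR], the limiting in-degree satisfies $P(D>t)\asymp t^{-\kappa}$, where
$$\kappa=\frac{1+\delta_{\rm in}(\alpha+\gamma)}{\alpha+\beta}>1.$$

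**Theorem 3.** *Suppose also $\alpha<1$, and let $R^{(n)}$ be the PageRank of a uniform vertex after $n$ steps. For every $c\in(0,1)$ there is $C$ such that, for all $t\ge1$,*
$$C^{-1}t^{-\kappa}\le\liminf_nP(R^{(n)}>t)\le\limsup_nP(R^{(n)}>t)\le Ct^{-\kappa}.$$
*The largest PageRank is of order $n^{1/\kappa}$ in probability.*

At $\alpha=1$ the model is the preferential attachment tree, where the hypothesis fails for every $c$. So the counterexample of [BO] disappears as soon as old pages add links at any positive rate.

### Continuous-time branching processes

Let each individual have children at the ages of an independent copy of a point process $\xi$ on $(0,\infty)$. Edges point from child to parent, and every vertex is assigned out-degree $m\ge1$. Put
$$\mu=E\xi/m,\qquad \hat\mu(\theta)=\int e^{-\theta s}\mu(ds),$$
and assume $\hat\mu(\lambda)=1$ for some $\lambda>0$. Stop the process at an independent time $T\sim\mathrm{Exp}(\lambda)$.

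For $m=1$ this is the local limit found in [GHL]. The case $m>1$ includes the limits of preferential attachment graphs and of collapsed branching processes with constant out-degree [BO, BDO].

**Theorem 4.** *Let $\kappa=\kappa(D)\in[1,\infty]$, and define*
$$\theta_c=\inf\{\theta>0:c\hat\mu(\theta)<1\},\qquad c_*=1/\hat\mu(\lambda/\kappa).$$

*(a) $\kappa(R)=\min\{\kappa,\lambda/\theta_c\}$. The power-law hypothesis holds if and only if $c\le c_*$.*

*(b) If $c<c_*$ and $P(D>t)\asymp t^{-\kappa}$, then $P(R>t)\asymp t^{-\kappa}$.*

*(c) If $c>c_*$ and $\mu$ is non-lattice, then $P(R>t)\sim Ct^{-\lambda/\theta_c}$ for some $C\in(0,\infty)$.*

Here are three examples.

- **Affine attachment** has $\hat\mu(\theta)=\delta/(\theta-1)$. The exponent is $(1+\delta)/(1+c\delta)$, and (c) sharpens the two-sided bounds of [BO].
- **Uniform attachment** has $\hat\mu(\theta)=1/\theta$. Hence $P(R>t)\sim Ct^{-1/c}$ for every $m$, proving the conjecture in [BO].
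- **Fitness with ageing.** Let $\xi$ be Poisson with random intensity $Ye^{-bs}ds$, where $b>0$, $P(Y>y)\asymp y^{-\kappa}$ and $mb<EY<\infty$. Then $c_*=(b+\lambda/\kappa)/(b+\lambda)$, so the transition occurs strictly inside $(0,1)$.

A study of tails for collapsed pure-birth processes is announced in [BDO]. That special case of Theorem 4 may overlap with it.

### Geometric graphs

Take a unit-intensity Poisson process in $\mathbb R^d$ and add a root at the origin. Give the vertices i.i.d. pairs of positive weights $(w^+,w^-)$ with finite means and arbitrary joint law. Draw each edge $u\to v$, $u\ne v$, independently with probability
$$\varphi\big(|x_u-x_v|^d/(w_u^+w_v^-)\big),\qquad\text{where } 0<I:=\int\varphi(|x|^d)\,dx<\infty.$$
This includes directed geometric inhomogeneous random graphs, which are clustered and not locally tree-like.

**Theorem 5.** *For every $c\in(0,1)$, $\kappa(R)=\kappa(D)=\kappa(w^-)$.*

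Theorem 5 identifies only the exponent, and Theorem 3 does not identify a limiting constant.

## 2. Proof of Theorems 1 and 2

Put $C_0=2/(1-c)$ and $\varepsilon=(1-c)^2/4$.

### 2.1 Inequality (2) for independent rows

First fix the graph. The matrix $\pi=(1-c)(\mathrm{Id}-cQ)^{-1}$ has row sums at most 1. Give a walk $\omega=(x_0,\dots,x_k)$ the weight
$$W(\omega)=(1-c)c^k\prod_{i=1}^kQ_{x_{i-1}x_i}.$$
Then $R_v$ is the total weight of the walks ending at $v$. Splitting a walk at a visit to $x$ gives
$$\sum_{\omega\text{ ends at }v,\ \omega\ni x}W(\omega)\le\frac{R_x\pi_{xv}}{1-c}.\tag{3}$$

For a vertex set $\Gamma$ and $x\in\Gamma$, let $F_x^\Gamma$ be the total weight of the walks that end at $x$ and avoid $\Gamma$ before their last vertex. Then $F_x^\Gamma\le R_x$, and $F_x^\Gamma$ depends only on the rows outside $\Gamma$. Splitting at the first visit to $\Gamma$ gives
$$R_v=\frac1{1-c}\sum_{x\in\Gamma}F_x^\Gamma\pi_{xv}\qquad(v\in\Gamma).\tag{4}$$
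We also write $\omega$ for the vertex set of a walk.

**Lemma 6.** *The walks $\omega$ that end at $v$ and contain a vertex $x$ with $F_x^\omega\ge\varepsilon R_v$ have total weight at least $R_v/2$.*

*Proof.* The function $f(x)=\pi_{xv}$ satisfies $0\le f\le1$ and $f=cQf+(1-c)1_v$. By Jensen's inequality,
$$f^2\le c^2Q(f^2)+2(1-c)1_v.$$
Sum this against $(R_x)$ and use $c\sum_xR_xQ_{xy}\le R_y$. This gives $\sum_xR_xf(x)^2\le2R_v$. By (3),
$$\sum_{\omega\text{ ends at }v}W(\omega)\sum_{x\in\omega}f(x)\le\frac{2R_v}{1-c}.$$
By Markov's inequality, the walks with $\sum_{x\in\omega}f(x)\le4/(1-c)$ carry at least half of the weight. For each such walk, (4) with $\Gamma=\omega$ gives $\max_{x\in\omega}F_x^\omega\ge\varepsilon R_v$. ∎

Summing over $v$, we obtain
$$\sum_vR_v1_{\{R_v>t\}}\le2\sum_\omega\sum_{x\in\omega}W(\omega)1_{\{F_x^\omega>\varepsilon t\}}.$$
Now take expectations conditionally on $\mathcal F_0$. The weight $W(\omega)$ uses only rows in $\omega$, while $F_x^\omega$ uses only rows outside $\omega$. They are therefore independent. Using $F_x^\omega\le R_x$, and (3) summed over $v$,
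$$\sum_vE[R_v;R_v>t]\le2\sum_xP(R_x>\varepsilon t)\sum_{\omega\ni x}EW(\omega)\le C_0\sum_xP(R_x>\varepsilon t)\,ER_x.$$
Dividing by the number of vertices and averaging over $\mathcal F_0$ proves (2).

### 2.2 Inequality (2) for branching limits

We use a splitting familiar from proofs of Rosenthal's inequality. We have $R=1-c+\sum_iY_i$. If $R>t$, then for each $i$ either $Y_i>ct$ or $R-Y_i>(1-c)t$.

The event $Y_i>ct$ implies $R_i>t$. So (1) gives
$$E\sum_iY_i1_{\{Y_i>ct\}}\le cE[R;R>t].$$
Independence, or the Mecke formula in the Poisson case, gives
$$E\Big[\sum_iY_i1_{\{R-Y_i>(1-c)t\}}\,\Big|\,\mathcal F\Big]\le\big(S-(1-c)\big)\,P\big(R>(1-c)t\mid\mathcal F\big).$$
Adding the constant term yields
$$E[R;R>t]\le cE[R;R>t]+E[S;R>(1-c)t].$$
Since $ER\le1$, we can rearrange, and (2) follows.

To see that local weak limits satisfy (1), note that in a finite graph $\sum_vZ_k(v)$ is at most the number of vertices. Also $\sum_{v,u}Q_{uv}f_u\le\sum_uf_u$ for $f\ge0$. Apply the latter with $f_u=(R'_u\wedge L)1_{\{R'_u>t\}}$, where $R'$ is PageRank truncated at depth $L$. Both inequalities pass to the local limit by Fatou's lemma. Then let $L\to\infty$ by monotone convergence.

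### 2.3 Moments and tails

For (a), let $p>1$. Multiply (2) by $(p-1)t^{p-2}$ and integrate over $(0,L)$. Hölder's inequality gives
$$E(R\wedge L)^p\le C_0\varepsilon^{1-p}E[S(R\wedge L)^{p-1}]\le C_0\varepsilon^{1-p}\|S\|_p\|R\wedge L\|_p^{p-1}.$$
Divide and let $L\to\infty$. The other inequality is Jensen's.

For (b), write $U_X(t)=E[X;X>t]$ and $H(t)=th(t)$. By Karamata's theorem, $P(X>t)=O(h)$ is equivalent to $U_X=O(H)$. The same holds for $\asymp$, because $U_X(t)-U_X(Lt)\le LtP(X>t)$ and $L$ can be taken large.

Jensen's inequality gives
$$U_S(2t)\le2E(S-t)_+\le2E(R-t)_+\le2U_R(t).$$
This transfers upper bounds from $R$ to $S$, and lower bounds from $S$ to $R$.

For the other directions, split (2) according to whether $S>\sigma t$. For every $\sigma>0$,
$$U_R(t)\le C_0U_S(\sigma t)+\frac{C_0\sigma}{\varepsilon}U_R(\varepsilon t).\tag{5}$$
If $U_S=O(H)$, fix $\sigma$ so small that, for large $t$,
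$$\frac{U_R(t)}{H(t)}\le C+\frac12\,\frac{U_R(\varepsilon t)}{H(\varepsilon t)}.$$
Iterating and using $U_R\le1$ gives $U_R=O(H)$. Finally, if $U_R\asymp H$, then for small $\sigma$ and large $t$ the last term of (5) is at most $U_R(t)/2$. This gives the lower bound on $U_S$. ∎

### 2.4 Proof of Theorem 2

We have $S=(1-c)\sum_kc^ks_k$, with nonnegative terms. Hence $c\rho(p)<1$ implies $S\in L^p$, which in turn implies $c\rho(p)\le1$.

For $1<p<q$, interpolation with $\|s_k\|_1\le1$ gives $\rho(p)\le\rho(q)^\vartheta$ for some $\vartheta\in(0,1)$. So $c\rho(q)\le1$ implies $c\rho(p)<1$. Together with Theorem 1(a), this proves the formula. It also shows that $\kappa(R)\ge\kappa$ exactly when $c\rho(p)\le1$ for all $p<\kappa$.

Finally, $R\ge c(1-c)Z_1$ gives $\kappa(R)\le\kappa$. ∎

## 3. The Web graph

### 3.1 A structural bound on the mean

The next lemma applies beyond this model. Suppose the mean transition matrix is dominated by a rank-one matrix $g_uw_v/n$ that has small trace on the set where $g$ is large. Then mean PageRank is controlled by $w$.

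**Lemma 7.** *Let $Q$ have independent rows and at most $n$ vertices, and put $r_v=ER_v$. Suppose $Q=B+Q'$ with $B,Q'\ge0$, where $B$ is deterministic with row and column sums at most 1. Suppose $EQ'_{uv}\le g_uw_v/n$ for deterministic $g,w\ge0$. Let a set $O$ and a number $K$ satisfy*
$$B(g1_O)\le g1_O,\qquad \max_{u\notin O}g_u\le K,\qquad\frac1n\sum_{u\in O}g_u\le K,\qquad\frac1n\sum_{u\in O}g_uw_u\le\frac{(1-c)^2}2.$$
*Then $r\le1+4K(1-c)^{-2}\,wJ$, where $J=(1-c)(\mathrm{Id}-cB)^{-1}$ has row and column sums at most 1.*

*Proof.* By (4), $R_u\le F_u^{\{u\}}/(1-c)$. The variable $F_u^{\{u\}}$ is at most $R_u$ and is independent of row $u$. Hence $E[R_uQ'_{uv}]\le r_uEQ'_{uv}/(1-c)$. With $L=n^{-1}\sum_ur_ug_u$, the PageRank equation gives
$$r\le(1-c)+c\,rB+(1-c)^{-1}Lw,\qquad\text{so}\qquad r\le1+(1-c)^{-2}L\,wJ.$$
In the sum defining $L$, use $\sum_ur_u\le n$ outside $O$. Inside $O$, use the last bound and $J(g1_O)\le g1_O$. This gives $L\le2K+L/2$, so $L\le4K$. ∎

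### 3.2 Proof of Theorem 3

Write $\delta=\delta_{\rm in}$ and $a=1/\kappa\in(0,1)$. Label edges and vertices by the step that creates them. Let $s(e)\le e$ be the source of edge $e$, and let $N_e$ be the number of vertices after step $e$.

**Step 1: independent rows.** We use the Pólya urn method of [BBCS]. Given the step types, the source process and the target process are independent. Call in-degree $+\,\delta$ the weight of a vertex. The total weight after step $v$ is $T_v=v+\delta N_v$. Let $h_v$ be the initial weight of $v$. It equals $\delta$, $0$ or $1+\delta$ at an $\alpha$-, $\beta$- or $\gamma$-step respectively.

An existing target at step $e$ can be chosen by scanning $v=e-1,e-2,\dots$ and stopping at $v$ with probability
$$\frac{\text{weight of }v}{\text{total weight of the vertices}\le v}.$$
For each $v$, the successive decisions form a Pólya urn, and these urns are independent.

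By de Finetti's theorem we may therefore introduce $\psi_v\sim\mathrm{Beta}(h_v,T_v-h_v)$, independent given the types and sources. Here $\psi_1=1$, and $\psi_v=0$ if $h_v=0$. Put $P_e=\prod_{1<j\le e}(1-\psi_j)$, so that $P_0=P_1=1$.

Let $\mathcal F_0$ be generated by the types, the sources and $\psi$. Given $\mathcal F_0$, the targets of the $\alpha$- and $\beta$-steps are independent, and step $e$ picks $v<e$ with probability $\psi_vP_{e-1}/P_v$. Thus setting (I) applies.

Since $T_v\ge v$, for every integer $q\ge1$,
$$E[\psi_v^q\mid\text{types, sources}]\le C_qv^{-q}.\tag{6}$$
Put $\tau=1+\delta(\alpha+\gamma)$. Almost surely $T_j=\tau j+O(j^{2/3})$. The $h_j$, $j\ge2$, are bounded and i.i.d. with mean $(1-a)\tau$. The series
$$\sum_j\psi_j^2,\qquad\sum_j(\psi_j-h_j/T_j),\qquad\sum_j(h_j-Eh_j)/j$$
converge almost surely, by (6) and summability of variances. Consequently
$$j^{1-a}P_j\to\zeta\in(0,\infty)\quad\text{almost surely.}\tag{7}$$

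**Step 2: rank-one domination.** Let $B$ be the part of $Q$ coming from the initial loop and the $\gamma$-steps. It is $\mathcal F_0$-measurable. Each vertex receives at most one such edge, so its column sums are at most 1. Put
$$w_v=\frac{n\psi_vP_n}{P_v},\qquad g_u=\frac1{d_u}\sum_{e\le n:\,s(e)=u}\frac{P_{e-1}}{P_n},\qquad O=\{u\le\eta n\},$$
with $g_u=0$ if $d_u=0$. The constant $\eta\in(0,1)$ is chosen below. Then $E[Q'_{uv}\mid\mathcal F_0]\le g_uw_v/n$.

Since $P$ is nonincreasing, $g_u\le P_{u-1}/P_n$. An edge $e$ counted in $B$ goes from $s(e)\le e$ to the vertex $e$. Hence $B(g1_O)\le g1_O$.

By (7), the second and third conditions of Lemma 7 hold with probability tending to 1, for $K=2\max\{\eta^{a-1},1/a\}$.

**Step 3: the trace condition.** This is where $\alpha<1$ is used: most links of an old vertex are much younger than the vertex. Put
$$X_u=\frac1{d_u}\sum_{e\le n:\,s(e)=u}(u/e)^{1-a}\in[0,1],$$
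with $X_u=0$ if $d_u=0$. We claim that there are constants $A$ and $b\in(0,1)$ such that, for all distinct $u_1,\dots,u_k\le n$,
$$E\prod_iX_{u_i}\le\prod_iA(u_i/n)^b.\tag{8}$$

Let $d_u(e)$ be the out-degree after step $e$, and let $m_u=\lfloor\sqrt{un}\rfloor$. Put $Y_u(e)=1$ for $e<m_u$, and $Y_u(e)=d_u(m_u)/d_u(e)$ otherwise, with $0/0=0$. Then
$$X_u\le Y_u(n)+(u/n)^{(1-a)/2}.\tag{9}$$

Given the past, a vertex $u$ of out-degree $d\ge1$ is the source at step $e$ with probability at least $(1-\alpha)d/((1+\delta_{\rm out})e)$. If $e>m_u$, this event multiplies $Y_u$ by $1-1/(d+1)$. Only one source is chosen at each step, and no $Y_u$ ever increases. So $M_e=\prod_iY_{u_i}(e)$ satisfies
$$E[M_e\mid\text{past}]\le M_{e-1}\exp\Big(-\frac\theta e\,\#\{i:m_{u_i}<e\}\Big),\qquad\theta=\frac{1-\alpha}{2(1+\delta_{\rm out})}.$$
Therefore
$$EM_n\le\prod_i\Big(\frac{m_{u_i}+1}{n+1}\Big)^\theta\le\prod_i\big(2\sqrt{u_i/n}\big)^\theta.$$
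Expanding the product of the bounds (9) proves (8).

Let $\Sigma_n=\sum_{u\le\eta n}\psi_uX_u$. Expand $\Sigma_n^k$ and apply (6) and (8). The terms with a repeated index contribute $o(1)$, since $\sum_uu^{-2}(u/n)^b\to0$. Hence
$$\limsup_nE\Sigma_n^k\le(A'\eta^b)^k,$$
where $A'$ does not depend on $k$ or $\eta$. Since $k$ is arbitrary, Markov's inequality gives $P(\Sigma_n>2A'\eta^b)\to0$.

Now
$$\frac1n\sum_{u\in O}g_uw_u\le\sum_{u\le\eta n}\chi_u\psi_uX_u,\qquad\chi_u=\sup_{j\ge u}\frac{j^{1-a}P_{j-1}}{u^{1-a}P_u}.$$
By (7), almost surely each $\chi_u$ is finite and $\chi_u\to1$. By (8), each fixed term of the sum tends to zero in probability. So the sum is at most $5A'\eta^b$ with probability tending to 1. Fix $\eta$ with $5A'\eta^b\le(1-c)^2/2$.

Let $\mathcal I$ be the set of $\alpha$-steps in $(n/2,n]$. We have obtained events $\mathcal E_n\in\mathcal F_0$, with $P(\mathcal E_n)\to1$, on which Lemma 7 applies, $|\mathcal I|\ge\alpha n/3$, and
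$$\tfrac12(v/n)^{1-a}\le P_n/P_v\le2(v/n)^{1-a}\qquad(\sqrt n\le v\le n).\tag{10}$$

**Step 4: upper bound.** On $\mathcal E_n$, the conditional means $r_v=E[R_v\mid\mathcal F_0]$ satisfy $r\le1+CwJ$. The row and column sums of $J$ are at most 1. So for $t\ge4$, Jensen's inequality gives
$$\sum_vr_v1_{\{r_v>t\}}\le2\sum_v(r_v-t/2)_+\le2\sum_v(Cw_v-t/4)_+.$$

By telescoping, $\sum_{v\le k}w_v=nP_n/P_k$. So the indices $v<\sqrt n$ contribute $o(n)$, uniformly on $\mathcal E_n$. For the other indices, (10) gives $w_v\le2v\psi_v(n/v)^a$.

Fix an integer $q>\kappa$. Use (6) and $N_n\ge\alpha n/3$ on $\mathcal E_n$, and $\sum_vr_v\le N_n$ on its complement. This gives
$$\limsup_nE[S;S>t]\le C\int_0^1\min\{x^{-a},\,t^{1-q}x^{-aq}\}\,dx=O(t^{1-\kappa}).$$
Inequality (5) remains valid when each $U$ is replaced by its limit superior in $n$. The iteration following (5) then gives $\limsup_nE[R^{(n)};R^{(n)}>t]=O(t^{1-\kappa})$. This proves the upper bound.

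**Step 5: lower bound.** For a vertex $v\le n/2$,
$$R_v\ge c(1-c)V_v,\qquad V_v=\sum_{e\in\mathcal I}\frac{1_{\{e\to v\}}}{d_e}.$$
Given $\mathcal F_0$, the summands are independent and lie in $[0,1]$. Each event $\{e\to v\}$ has probability at least $w_v/n$. By Cauchy–Schwarz, $\sum_{e\in\mathcal I}1/d_e\ge|\mathcal I|^2/n$. So on $\mathcal E_n$ the conditional mean of $V_v$ is at least $\alpha^2w_v/9$. Its variance is at most its mean, and Chebyshev's inequality gives
$$P\big(R_v\ge c(1-c)\alpha^2w_v/18\ \big|\ \mathcal F_0\big)\ge1-36/(\alpha^2w_v).\tag{11}$$

Thus there is $K_1\ge1$ such that, for $t\ge1$, the bound $w_v\ge K_1t$ implies $P(R_v>t\mid\mathcal F_0)\ge1/2$. By (10), that bound holds whenever $v\psi_v\ge1$ and $\sqrt n\le v\le n(2K_1t)^{-\kappa}$.

Given $h_v=h>0$, the variable $v\psi_v$ converges in law to $\mathrm{Gamma}(h)/\tau$. Hence $\liminf_vP(v\psi_v\ge1)>0$. Summing over $v$ proves the lower bound.

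**Step 6: the maximum.** Since $w_1=nP_n\sim\zeta n^a$, (11) gives the lower bound on the maximum. For the upper bound, apply Theorem 1(a) conditionally on $\mathcal F_0$. On $\mathcal E_n$,
$$E\Big[\sum_vR_v^q\,\Big|\,\mathcal F_0\Big]\le C\sum_v(1+w_v^q).$$
By (7), $w_v\le\Xi\,v\psi_v(n/v)^a$ for an almost surely finite $\Xi$ that does not depend on $v$ or $n$. By (6) and $aq>1$, the right side is $O_P(n^{aq})$. ∎

## 4. Proof of Theorem 4

Let $R(t)$ be the PageRank of the ancestor at time $t$. Let $\xi$ be its offspring process, and write $\xi(t)=\xi[0,t]$, which is zero for $t<0$. Take $\mathcal F=\sigma(T,\xi)$. The children's contributions are independent given $\mathcal F$.

For $f\ge0$, memorylessness gives
$$\frac1mE\int_{[0,T]}f(T-s)\,\xi(ds)=\hat\mu(\lambda)Ef(T)=Ef(T).$$
This implies (1), so we are in setting (II). Put $V=\sum_{k\ge0}c^k\mu^{*k}$. Then
$$r(t):=ER(t)=(1-c)V[0,t],\qquad S=1-c+\frac{c(1-c)}m\int\xi(T-s)\,V(ds).\tag{12}$$
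Memorylessness also gives, for $x\ge0$,
$$P(\xi(T-s)>x)=e^{-\lambda s}P(D>x).\tag{13}$$

**Part (a).** If $c\hat\mu(\lambda/p)<1$, then (12), (13) and Minkowski's inequality give
$$\|S\|_p\le1+\|D\|_p\int e^{-\lambda s/p}V(ds)=1+\frac{\|D\|_p}{1-c\hat\mu(\lambda/p)}.\tag{14}$$
By Theorem 1, $\kappa(R)\ge\min\{\kappa,\lambda/\theta_c\}$.

Conversely, $R\ge c(1-c)D/m$, so $\kappa(R)\le\kappa$. Suppose $R\in L^p$ with $p\ge1$. Since $r$ is increasing, $e^{-\lambda t}r(t)^p\le Er(T)^p<\infty$. For every $\theta>\lambda/p$ it follows that
$$(1-c)\sum_k(c\hat\mu(\theta))^k=\int_0^\infty\theta e^{-\theta t}r(t)\,dt<\infty.$$
Thus $\theta_c\le\lambda/p$, which proves the formula.

The function $\hat\mu$ is right-continuous, and strictly decreasing where finite. So $\theta_c\le\lambda/\kappa$ if and only if $c\hat\mu(\lambda/\kappa)\le1$.

**Part (b).** Here $\kappa>1$, because $ED=m$. The quantity $\sup_xxP(|X|>x)^{1/\kappa}$ is therefore equivalent to a norm. Repeating (14) in this norm gives $P(S>t)=O(t^{-\kappa})$. Now apply Theorem 1(b) for the upper bound, and $R\ge c(1-c)D/m$ for the lower bound.

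**Part (c).** Write $\theta=\theta_c>\lambda/\kappa$ and fix $p\in(\lambda/\theta,\kappa)$. Note that $p>1$. Monotonicity gives $\|\xi(t)\|_p\le e^{\lambda t/p}\|D\|_p$. Hence $\Lambda=\int e^{-\theta s}\xi(ds)$ lies in $L^p$, and $\hat\mu$ is finite near $\theta$. In particular, $c\hat\mu(\theta)=1$.

We use the percolation representation of PageRank from [BBH, ABBP]. Keep each edge independently with probability $c/m$, and let $N(t)$ be the size of the ancestor's cluster at time $t$. Then
$$R(t)=(1-c)E[N(t)\mid\text{the unpercolated process}].$$
The cluster is a branching process with reproduction intensity $c\mu$ and Malthusian parameter $\theta$.

Nerman's theorem [N, §3] states that $e^{-\theta t}N(t)$ converges in $L^1$ to a limit with positive mean under three conditions:

- the intensity is non-lattice;
- $\int se^{-\theta s}\mu(ds)<\infty$;
- the $\theta$-discounted offspring count has a finite $x\log x$ moment.

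All three hold here, the last because that count is at most $\Lambda$. Taking conditional expectations, $e^{-\theta t}R(t)\to W$ in $L^1$, with $EW>0$. Also $r(t)\le Ce^{\theta t}$.

We next prove an $L^p$ bound. For any $\ell>1$ there is $C_\ell$ such that every sum $Y=\sum_iY_i$ of independent nonnegative variables satisfies
$$EY^p\le\ell\sum_iEY_i^p+C_\ell(EY)^p.\tag{15}$$
Indeed, take $1<\ell'<\ell$ and use $Y^{p-1}\le\ell'Y_i^{p-1}+C(Y-Y_i)^{p-1}$. Multiplying by $Y_i$ and summing gives $EY^p\le\ell'\sum_iEY_i^p+C\,EY\,EY^{p-1}$. Young's inequality then gives (15).

Let $M_k=\sup_tE(e^{-\theta t}R^{[k]}(t))^p$, where $R^{[k]}$ counts only generations up to $k$. Applying (15) conditionally on $\xi$,
$$M_{k+1}\le\ell\big(1+(c/m)^pm\hat\mu(p\theta)M_k\big)+CE(1+\Lambda)^p\le\ell c^{p-1}M_k+C'.$$
Choose $\ell$ with $\ell c^{p-1}<1$. Since $M_0\le1$, monotone convergence gives $M:=\sup_tE(e^{-\theta t}R(t))^p<\infty$.

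Finally, substitute $t=s+\theta^{-1}\log x$ to get
$$x^{\lambda/\theta}P(R>x)=\int_{\mathbb R}\lambda e^{-\lambda s}\,1_{\{t\ge0\}}\,P\big(e^{-\theta t}R(t)>e^{-\theta s}\big)\,ds.$$
The integrand is at most $\lambda e^{-\lambda s}\min\{1,Me^{p\theta s}\}$, which is integrable because $p\theta>\lambda$. By dominated convergence, the limit as $x\to\infty$ is $EW^{\lambda/\theta}\in(0,\infty)$. ∎

## 5. Proof of Theorem 5

Given the root's weights, $D$ is Poisson with mean $IE[w^+]w_o^-$. So $\kappa(D)=\kappa(w^-)$. By the Mecke formula [LP], the conditional mean of $Z_1$ is a positive constant times $w_o^-$. Jensen's inequality and $R\ge c(1-c)Z_1$ give $\kappa(R)\le\kappa(w^-)$.

For the converse we prove a version of (2) that also averages over the positions.

A vertex $u$ has mean out-degree $\bar d(u)=Iw_u^+Ew^-$. The weights of its out-neighbours follow the weight law biased by $w^-$, whatever the weights of $u$. Let $(X_j)$ be the walk from $o$ with transition matrix $Q$, killed at vertices of out-degree zero. Events involving step $k$ are understood to include survival to step $k$. The Mecke formula and translation invariance give
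$$E[R;R>t]=(1-c)\sum_kc^kP(R_{X_k}>t).\tag{16}$$
In particular, $ER\le1$.

**Hitting masses.** For a graph $G$ and a set $\Gamma$, put $H_G(\Gamma)=\sum_uE_u[c^{\tau_\Gamma}]$, where $\tau_\Gamma$ is the time at which the walk from $u$ hits $\Gamma$. Then $R_v\le H_G(\Gamma)$ for $v\in\Gamma$, and $H_G(\{x\})\le R_x/(1-c)$. We need two comparisons.

(i) Adding new vertices, with their edges, to both $G$ and $\Gamma$ cannot decrease $H$. Indeed, at each step the new walk either hits a new target or moves as the old walk does.

(ii) $H_G(\Gamma)\le\sum_{x\in\Gamma}H_{G_x}(\{x\})$, where $G_x$ is any induced subgraph containing $x$ and all vertices outside $\Gamma$. Indeed, a path first entering $\Gamma$ at $x$ lies in $G_x$, where out-degrees are no larger.

**Exploration.** Give each vertex $y$ independent labels $L_j(y)$, $j\ge1$, uniform on $[0,1]$. Generate the walk by letting $X_j$ be the out-neighbour of $X_{j-1}$ with the smallest $j$th label. Put $\ell_j=L_j(X_j)$.

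The history $\mathcal H_j$ records $X_0,\dots,X_j$, their weights, the edges among them, and their first $j$ labels. Call another vertex $y$ a *$j$-blocker* if $X_{i-1}\to y$ and $L_i(y)<\ell_i$ for some $i\le j$.

A history that is consistent on its own vertices is the true history exactly when there is no $j$-blocker. Being a blocker is an independent marking of the other points. So the multivariate Mecke formula gives the following description of the graph given $\mathcal H_j$. Add to the visited vertices a fresh copy $\Pi$ of the Poisson process, with fresh edges and labels, and then delete its $j$-blockers.

Let $\Lambda_j$ be the conditional mean number of deleted points, with $\Lambda_0=0$. Then
$$\ell_i\,\bar d(X_{i-1})\le\Lambda_j\qquad(i\le j).\tag{17}$$

Given $\mathcal H_{j-1}$, the $j$th labels of the unvisited out-neighbours of $X_{j-1}$ form a Poisson process on $[0,1]$ of some constant rate $z$. None of them is below $\ell_j$, and $\Lambda_j-\Lambda_{j-1}=z\ell_j$. So each increment is conditionally dominated by an $\mathrm{Exp}(1)$ variable. Hence $\Lambda_k$ is dominated by a $\mathrm{Gamma}(k)$ variable.

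**The tail inequality.** Fix integers $J\ge1$ and $0\le k\le J$. Let $\Gamma=\{X_0,\dots,X_k\}$, and let $\mathcal N\subset\Pi$ be the set of $k$-blockers. Chernoff bounds show that the event $\{\Lambda_k>2J\}\cup\{|\mathcal N|>4J\}$ has probability at most $2e^{-J/4}$.

By (i) and then (ii),
$$R_{X_k}\le H_{\Pi\cup\Gamma}(\Gamma\cup\mathcal N)\le\frac1{1-c}\Big(\sum_{x\in\Gamma}R_x(\Pi\cup\{x\})+\sum_{y\in\mathcal N}R_y(\Pi)\Big),$$
where each PageRank on the right is computed in the indicated induced subgraph. Outside the exceptional event there are at most $6J$ terms. So $R_{X_k}>t$ forces some term to exceed $s=(1-c)t/(6J)$.

Let $f(x)=P(R_x(\Pi\cup\{x\})>s)$, which depends only on the weights of $x$. Its mean under the biased weight law is
$$f^*=E[w_o^-;R>s]/Ew^-.$$
We bound the expected number of terms exceeding $s$ on the event $\{\Lambda_k\le2J\}$.

- The root contributes at most $P(R>s)$.
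- By (17), a newly visited $X_j$ is an unvisited out-neighbour of $X_{j-1}$ with label at most $2J/\bar d(X_{j-1})$. The expected sum of $f$ over such points is at most $2Jf^*$. So the other visited vertices contribute at most $2Jkf^*$.
- Given the history and the weighted points of $\Pi$, being a blocker is independent of the edges inside $\Pi$. By the Mecke formula and (17), blockers contribute at most $\sum_j\ell_j\bar d(X_{j-1})f^*\le2Jkf^*$.

Inserting these bounds in (16) gives, for every $J\ge1$,
$$E[R;R>t]\le c^J+2e^{-J/4}+CJ^2\,E\Big[1+w_o^-;\ R>\frac{(1-c)t}{6J}\Big].\tag{18}$$

If $\kappa(w^-)=1$, the bound $ER\le1$ finishes the proof. Otherwise fix $1<p<\kappa(w^-)$ and take $J=\lceil\log^2t\rceil$. By (18) and Hölder's inequality, a bound $P(R>t)\le t^{-q+o(1)}$ implies the same bound with $q$ replaced by $1+q(1-1/p)$. The bound holds for $q=1$, and the iterates converge to $p$. Hence $\kappa(R)\ge p$. Letting $p\uparrow\kappa(w^-)$ completes the proof. ∎
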